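\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\def\ep{\epsilon}
\def\mn{\medskip\noindent}
\def\PP{\mathbb{P}}
\def\tP{\tilde{\mathbb{P}}}
\def\tE{\tilde{\mathbb{E}}}
\def\GG{\mathcal{G}}

\begin{document}

\title{A short proof of the first order phase transition \\
in the threshold contact process on \\
random regular graphs and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Durrett proved two results about the discrete time threshold $\theta\ge2$ contact process on a random $r$-regular graph. If $r\ge\theta+2$ and $p$ is close to 1, it stays near full occupancy for an exponentially long time. For every $p<1$, it dies out in logarithmic time from every set of small enough density. They deduced that the phase transition on the $r$-tree is first order. We give a short proof of all three statements. The only estimate on the graph is a first moment bound on the number of edges inside a set. The same bound shows that the density which guarantees extinction can be chosen independently of $p$, as Chatterjee and Durrett suggested.
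\end{abstract}

\section{Introduction}

In the contact process of Harris (1974), one occupied neighbor is enough to produce a birth. In the threshold-$\theta$ contact process, a birth needs at least $\theta$ of them. When $\theta\ge2$ a thinly spread population can hardly reproduce, so one expects the equilibrium density to jump at the critical value. Fontes and Schonmann (2008) proved this for the continuous time model on homogeneous trees of large degree. Chatterjee and Durrett (2013) proved it in discrete time for every degree $r\ge\theta+2$, by studying the process on a random $r$-regular graph. Nam (2019) extended their random graph results to more general degree distributions.

Most of the work in the last two papers goes into bounding the number of vertices with several neighbors in a small set $U$. These vertices may lie inside or outside $U$. Chatterjee and Durrett estimate the edge boundary of $U$, then the vertex boundary given the edge boundary, and combine the two in a three-step argument that keeps track of the isolated vertices of $U$. Nam uses Kim's cut-off line algorithm.

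The proof given here is simpler in three places.

\mn
(i) The isoperimetric inequality is a deterministic consequence, in one line, of the fact that small sets contain few edges. See \eqref{uncross}.

\mn
(ii) A process started from a small set is confined forever to a set at most three times as large. Extinction then follows by taking expected values, with no large deviations and no division of time into phases.

\mn
(iii) The jump in the density $\rho$ on the tree comes from an inequality $\rho\le\rho^2/\ep$, for which Markov's inequality suffices.

\medskip
Two steps are retained from Chatterjee and Durrett (2013): the use of a binomial tail bound to prove long survival, and the passage to the tree by local approximation. Other sources are credited where they are used.

\subsection{The graph and the process}

Fix integers $r\ge3$ and $\theta\ge2$, and let $n\to\infty$ with $rn$ even. Attach $r$ half-edges to each point of $V_n=\{1,\dots,n\}$, and let $\PP$ be the law of the multigraph $G_n$ given by a uniform pairing of the half-edges. Conditioning $G_n$ to be simple gives the uniform law $\tP$ on $r$-regular graphs, with expectation $\tE$. The probability of being simple has a positive limit, by Corollary 9.7 in Janson, \L uczak and Ruci\'nski (2000). So there is a $c=c(r)$ such that, for large $n$,
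\begin{equation}\label{simple}
\tP(\cdot)\le c\,\PP(\cdot).
\end{equation}

For a set $U$ of vertices, write
$$
U^{*j}=\{x: x\text{ has at least $j$ neighbors in }U\}.
$$
Let the variables $\omega_{x,t}$ be independent and uniform on $(0,1)$. The set of occupied vertices evolves by
$$
\xi_{t+1}=\{x\in\xi_t^{*\theta}:\omega_{x,t+1}\le p\}.
$$
We write $\xi^A_t$ when $\xi_0=A$, and $\xi^1_t$ when $\xi_0=V_n$. Probability and expectation with the graph held fixed are denoted by $P_{G_n,p}$ and $E_{G_n,p}$. By construction, $\xi^A_t$ is increasing in $A$ and in $p$.

Let $\zeta^1_t$ be the same process on the $r$-regular tree, started with every vertex occupied. By monotonicity its law decreases to a stationary law, the upper invariant measure, which is invariant under the automorphisms of the tree. For a vertex $o$ put
$$
\rho_t(p)=P_p(o\in\zeta^1_t),\qquad \rho(p)=\lim_{t\to\infty}\rho_t(p),\qquad p_c=\sup\{p:\rho(p)=0\}.
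$$

\subsection{Main results}

Theorems \ref{surv} and \ref{ext} and their corollaries make up the main result of Chatterjee and Durrett (2013), and are numbered as in that paper. We call sets of graphs $\GG_n$ \emph{good} if $\tP(G_n\in\GG_n)\to1$. All constants may depend on $r$.

\begin{theorem}\label{surv}
Let $r\ge\theta+2$. There are good sets $\GG_n$ such that the following holds for every sufficiently small $\ep_1>0$, with $p_1=1-\ep_1/6$ and $\gamma_1=\ep_1^2/36$. If $G_n\in\GG_n$ and $p\ge p_1$, then
$$
P_{G_n,p}\Bigl(\min_{t\le\exp(\gamma_1n)}|\xi^1_t|<(1-\ep_1)n\Bigr)\le\exp(-\gamma_1n).
$$
\end{theorem}

\noindent
Since $3r-3\theta\ge6$, this covers the range $p\ge1-\ep_1/(3r-3\theta)$ of the original statement.

\begin{cor}\label{treesurv}
If $r\ge\theta+2$ and $p\ge p_1$, then $\rho(p)\ge1-\ep_1$.
\end{cor}

\subsubsection{Extinction and the jump in the density}

\begin{theorem}\label{ext}
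Let $0\le p_2<1$ and $\lambda=(1+p_2)/2$. There are $\ep_2=\ep_2(p_2)>0$ and good sets $\GG_n$ such that, whenever $G_n\in\GG_n$, $p\le p_2$ and $|A|\le\ep_2n$,
$$
P_{G_n,p}(\xi^A_t\ne\emptyset)\le E_{G_n,p}|\xi^A_t|\le\lambda^t|A|\qquad\text{for all }t\ge0.
$$
In particular, with $C_2=2/\log(1/\lambda)$, the probability is at most $1/n$ for $t\ge C_2\log n$.
\end{theorem}

\noindent
The original statement has $2/n^{1/6}$ in place of $1/n$.

\begin{cor}\label{jump}
If $p\le p_2<1$, then $\rho(p)\notin(0,\ep_2(p_2))$. If $r\ge\theta+2$, then $\rho(p)\notin(0,\ep_2(p_1))$ for every $p\in[0,1]$; moreover $0<p_c<1$ and $\rho(p_c)\ge\ep_2(p_1)$.
\end{cor}

\subsubsection{Two complements}

The results above do not depend on the next two, which are proved in Section \ref{compl}. The first recovers Chatterjee and Durrett's conclusion that the empty state is stable. Let $\xi^{0,\beta}_t$ be the process started from $\emptyset$ in which, after every step, each vacant vertex is filled independently with probability $\beta$.

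\begin{theorem}\label{stab}
Let $p<1$ and $C_3=4/(1-p)$. There are $\beta_3>0$ and good sets $\GG_n$, both depending on $p$, such that for $0<\beta\le\beta_3$ and $G_n\in\GG_n$,
$$
P_{G_n,p}\Bigl(\max_{t\le\exp(\beta^2n)}|\xi^{0,\beta}_t|>C_3\beta n\Bigr)\le\exp(-\beta^2n).
$$
For these $\beta$, the corresponding process on the tree has density at most $C_3\beta$ at all times.
\end{theorem}

Chatterjee and Durrett suggested that $\ep_2(p)$ might stay bounded away from 0 as $p\to1$. The second complement confirms this; we know of no earlier proof. It also gives the gap in Corollary \ref{jump} on all of $[0,1]$ without the assumption $r\ge\theta+2$.

\begin{theorem}\label{unif}
There are $\ep_4>0$ and good sets $\GG_n$, neither depending on $p$, such that for $G_n\in\GG_n$, $p<1$, $|A|\le\ep_4n$ and $t\ge0$,
$$
E_{G_n,p}|\xi^A_t|\le3|A|\left(1-\frac{(1-p)^2}{12}\right)^t.
$$
Consequently $\rho(p)\notin(0,\ep_4)$ for every $p\in[0,1]$.
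\end{theorem}

\subsection{Sparsity and its consequences}

Let $e(S)$ be the number of edges with both ends in $S$, and put $K=3\cdot2^r$. The following first moment estimate is of a standard kind, and is proved in Section \ref{moment}. Similar estimates are used by Coja-Oghlan, Feige, Krivelevich and Reichman (2015) for bootstrap percolation, and by Gao, He and Jiang (2026) for the threshold-1 contact process.

\begin{proposition}\label{count}
For $\delta\ge0$ and $1\le s\le n$,
$$
\tE\,\#\{S\subset V_n:|S|=s,\ e(S)\ge(1+\delta)s\}\le c\,\bigl[K(s/n)^\delta\bigr]^s.
$$
\end{proposition}

For $0<\delta\le1/4$ let $\ep(\delta)=(2K)^{-1/\delta}/(r+1)$. Let $\GG_n(\delta)$ consist of the simple $r$-regular graphs on $V_n$ in which
\begin{equation}\label{sparse}
e(S)\le(1+\delta)|S|\quad\text{whenever }|S|\le(r+1)\ep(\delta)n.
\end{equation}
For $s\le(r+1)\ep(\delta)n$ the bound in Proposition \ref{count} is at most $c2^{-s}$, and for each fixed $s$ it tends to 0. By dominated convergence its sum over these $s$ tends to 0. Hence \emph{the sets $\GG_n(\delta)$ are good}. They are the only good sets we use.

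Property \eqref{sparse} has two deterministic consequences. The first is the isoperimetric inequality.

\begin{proposition}\label{iso}
If $G_n\in\GG_n(\delta)$, $|U|\le\ep(\delta)n$ and $j\ge2$, then
$$
|U^{*j}|\le\frac{1+\delta}{j-1-\delta}\,|U|.
$$
\end{proposition}

\begin{proof}
Let $W=U^{*j}$. Since $|W|\le r|U|$, we may apply \eqref{sparse} to $U\cup W$ and to $U\cap W$. There are at least $j|W|$ ordered pairs $(u,w)\in U\times W$ of adjacent vertices. An edge gives rise to at most two such pairs. If it gives at least one, it lies inside $U\cup W$, and if it gives two, it also lies inside $U\cap W$. Therefore
\begin{equation}\label{uncross}
j|W|\le e(U\cup W)+e(U\cap W)\le(1+\delta)(|U|+|W|).
\end{equation}
Now solve for $|W|$.
\end{proof}

Call a set $S$ \emph{closed} if $S^{*2}\subset S$. The process cannot leave a closed set, because $\xi_t\subset S$ implies $\xi_{t+1}\subset\xi_t^{*\theta}\subset S^{*2}\subset S$. The second consequence uses the edge count by which Coja-Oghlan et al.\ (2015) bound the size of contagious sets from below.

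\begin{proposition}\label{closure}
If $G_n\in\GG_n(\delta)$ and $|A|\le\ep(\delta)n$, then $A$ is contained in a closed set of size at most $3|A|$.
\end{proposition}

\begin{proof}
We may assume $A\ne\emptyset$. Starting from $A$, add vertices one at a time, each having at least two neighbors in the current set, until the set is closed. After $2|A|$ additions we would have $3|A|$ vertices spanning at least $4|A|$ edges. This contradicts \eqref{sparse}, since $\delta<1/3$, so the procedure stops earlier.
\end{proof}

\section{Survival for $p$ close to 1}\label{survsec}

We use the inequality of Hoeffding (1963): if $X$ is a sum of $n$ independent indicator variables and $b>0$, then
\begin{equation}\label{hoeff}
P(X\ge EX+bn)\le\exp(-2b^2n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{surv}]
Take $\GG_n=\GG_n(1/5)$ and any $0<\ep_1\le\ep(1/5)$. Let $W_t=V_n\setminus\xi^1_t$ be the vacant set. Condition on the process up to time $t$, and suppose that $|W_t|\le\ep_1n$. A vertex with fewer than $\theta$ occupied neighbors has at least $r-\theta+1\ge3$ vacant ones, so it belongs to $W_t^{*3}$. By Proposition \ref{iso}, $|W_t^{*3}|\le\frac23|W_t|$. Thus $|W_{t+1}|$ is a sum of $n$ independent indicators, with mean at most
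$$
|W_t^{*3}|+(1-p)n\le\tfrac23\ep_1n+\tfrac16\ep_1n=\tfrac56\ep_1n.
$$
By \eqref{hoeff} with $b=\ep_1/6$, it exceeds $\ep_1n$ with probability at most $\exp(-2\gamma_1n)$. Since $W_0=\emptyset$, the theorem follows by summing over the at most $\exp(\gamma_1n)$ possible values of the first time at which $|W_t|>\ep_1n$.
\end{proof}

To pass to the tree, let $u_t=n^{-1}E_{G_n,p}|\xi^1_t|$, which is a function of the graph.

\begin{lemma}\label{local}
For fixed $t$ and $p$, $u_t\to\rho_t(p)$ in $\tP$-probability as $n\to\infty$.
\end{lemma}

\begin{proof}
The event $\{x\in\xi^1_t\}$ is determined by the ball of radius $t$ around $x$ and the variables $\omega$ at its vertices. If the ball contains no cycle, it is isomorphic to the ball in the tree, and the event has probability $\rho_t(p)$. Otherwise, an edge of the ball outside a breadth-first spanning tree closes a cycle of length at most $2t+1$. The vertex set $S$ of this cycle satisfies $e(S)\ge|S|$. By Proposition \ref{count} with $\delta=0$, the expected number of such sets is at most $c\sum_{s=1}^{2t+1}K^s$. Each of them lies in the balls of at most $(r+1)^t$ vertices $x$. Hence $\tE|u_t-\rho_t(p)|=O(1/n)$.
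\end{proof}

\begin{proof}[Proof of Corollary \ref{treesurv}]
Fix $t$. For large $n$ and $G_n\in\GG_n$, Theorem \ref{surv} gives $u_t\ge(1-\ep_1)(1-\exp(-\gamma_1n))$. By Lemma \ref{local}, $\rho_t(p)\ge1-\ep_1$. Now let $t\to\infty$.
\end{proof}

\section{Extinction from small sets, discontinuity of $\rho$}\label{extsec}

\begin{proof}[Proof of Theorem \ref{ext}]
Take $\delta=(1-p_2)/4$, $\GG_n=\GG_n(\delta)$ and $\ep_2=\ep(\delta)/3$. Then $p_2=1-4\delta$ and $\lambda=1-2\delta$, so $p_2(1+\delta)\le1-3\delta\le\lambda(1-\delta)$. Proposition \ref{iso} with $j=2$ now gives
\begin{equation}\label{drift}
p|U^{*\theta}|\le p_2|U^{*2}|\le\lambda|U|\quad\text{whenever }|U|\le\ep(\delta)n.
\end{equation}
By Proposition \ref{closure}, $A$ lies in a closed set of size at most $\ep(\delta)n$. The process never leaves this set, so \eqref{drift} always applies to $U=\xi^A_t$. Therefore
$$
E_{G_n,p}\bigl(|\xi^A_{t+1}|\bigm|\xi^A_t\bigr)\le\lambda|\xi^A_t|\quad\text{for all }t.
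$$
Take expected values and iterate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jump}]
Let $p\le p_2$, and let $G_n$ belong to the good set of Theorem \ref{ext}. Condition on $\xi^1_t=A$ and run the process for $t$ more steps. If $|A|\le\ep_2n$, the expected density at time $2t$ is at most $\lambda^t$. For any other $A$ it is at most $u_t$, by monotonicity. By Markov's inequality the second case has probability at most $u_t/\ep_2$. Hence
\begin{equation}\label{square}
u_{2t}\le\lambda^t+u_t^2/\ep_2.
\end{equation}
Let $n\to\infty$, using Lemma \ref{local}, and then let $t\to\infty$. We obtain $\rho(p)\le\rho(p)^2/\ep_2$, so either $\rho(p)=0$ or $\rho(p)\ge\ep_2$.

Now let $r\ge\theta+2$ and take $p_2=p_1$. We have just excluded the interval $(0,\ep_2(p_1))$ for $p\le p_1$. Corollary \ref{treesurv} excludes it for $p\ge p_1$, since $\ep_1,\ep_2<1/2$, and it also gives $p_c\le p_1<1$. As $\rho(p)\le p$, the gap forces $p_c>0$. Finally, $\rho$ is the infimum of the continuous nondecreasing functions $\rho_t$, so it is right-continuous, and $\rho(p_c)\ge\ep_2(p_1)$.
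\end{proof}

\section{Proof of Proposition \ref{count}}\label{moment}

\begin{proof}
Work under $\PP$. Fix $S$ with $|S|=s$, and let $k=\lceil(1+\delta)s\rceil$. We may assume $2k\le rs$, since otherwise $e(S)\ge k$ is impossible. If $e(S)\ge k$, choose one half-edge from each of $k$ edges inside $S$. This gives a set $H$ of $k$ half-edges at $S$, each paired with a half-edge at $S$ that is not in $H$.

There are at most $2^{rs}$ candidates for $H$. Fix one, and reveal the partners of its members in turn. Given that the first $i<k$ members are paired as required, the next member is still unpaired, and its partner is at $S$ with probability
$$
\frac{rs-2i-1}{rn-2i-1}\le\frac sn.
$$
So $\PP(e(S)\ge k)\le2^{rs}(s/n)^{(1+\delta)s}$. Multiply by $\binom ns\le(3n/s)^s$ and use \eqref{simple}.
\end{proof}

This completes the proof of the main result.

\section{Proofs of the complements}\label{compl}

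\begin{proof}[Proof of Theorem \ref{stab}]
Take $p_2=p$, let $\delta$, $\lambda$ and $\GG_n$ be as in the proof of Theorem \ref{ext}, and put $\beta_3=\ep(\delta)/C_3$. Given a state of size at most $C_3\beta n$, the size of the next state is a sum of $n$ independent indicators. By \eqref{drift} its mean is at most $\lambda C_3\beta n+\beta n=(C_3-1)\beta n$. Apply \eqref{hoeff} with $b=\beta$, and sum over times as in the proof of Theorem \ref{surv}. Lemma \ref{local} holds for this process with the same proof, and gives the statement on the tree.
\end{proof}

The count in the next proof is a quantitative form of a known fact: a graph of average degree less than $12/5$ has a vertex of degree at most 1 or two adjacent vertices of degree 2. See Cranston and West (2017).

\begin{proof}[Proof of Theorem \ref{unif}]
Take $\GG_n=\GG_n(1/10)$ and $\ep_4=\ep(1/10)$. An intersection of closed sets is closed, so there is a smallest closed set $S_t$ containing $\xi^A_t$. We have $S_{t+1}\subset S_t$ because $\xi^A_{t+1}\subset S_t$, and $|S_0|\le3|A|$ by Proposition \ref{closure}. In particular \eqref{sparse} applies to every $S_t$.

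Condition on the process up to time $t$, write $S=S_t$, and measure degrees in the subgraph induced by $S$. Let $B$ be the set of vertices of degree at least 3, and let $D$ be the sum of their degrees. Let $C$ be the set of vertices of degree 2 with both neighbors in $B$. Then $D\ge3|B|$ and $D\ge2|C|$, so
$$
\tfrac{11}5|S|\ge2e(S)\ge\tfrac45D+\tfrac15D+2|C|\ge\tfrac{12}5(|B|+|C|).
$$
Thus at least $|S|/12$ vertices $x\in S$ lie outside $B\cup C$.

If such an $x$ has degree at most 1, put $Z=\{x\}$. Otherwise $x$ has degree 2 and a neighbor $y\in S$ of degree at most 2, and we put $Z=\{x,y\}$. In both cases each vertex of $Z$ has at most one neighbor in $S\setminus Z$, so $S\setminus Z$ is closed. With probability at least $(1-p)^2$, all of $Z$ is vacant at time $t+1$. In that event $S_{t+1}\subset S\setminus Z$, and so $x\notin S_{t+1}$. Summing over $x$,
$$
E_{G_n,p}\bigl(|S_{t+1}|\bigm|\xi^A_t\bigr)\le\mu|S_t|,\qquad\text{where }\mu=1-(1-p)^2/12.
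$$
Iterating gives the first assertion.

For $p<1$, the second assertion follows as in the proof of Corollary \ref{jump}, with $3\mu^t$ and $\ep_4$ in place of $\lambda^t$ and $\ep_2$ in \eqref{square}. For $p=1$ the process is deterministic, and $\rho(1)$ is 0 or 1.
\end{proof}

\section*{References}

\frenchspacing

\mn
Chatterjee, S., and Durrett, R. (2013) A first order phase transition in the threshold $\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees. {\it Stoch. Proc. Appl.} 123, 561--578. arXiv:1011.1567

\mn
Coja-Oghlan, A., Feige, U., Krivelevich, M., and Reichman, D. (2015) Contagious sets in expanders. {\it Proc. 26th ACM-SIAM Symposium on Discrete Algorithms.} arXiv:1306.2465

\mn
Cranston, D.W., and West, D.B. (2017) An introduction to the discharging method via graph coloring. {\it Discrete Math.} 340, 766--793. arXiv:1306.4434

\mn
Fontes, L.R.G., and Schonmann, R.H. (2008) Threshold $\theta\ge2$ contact processes on homogeneous trees. {\it Probab. Theory Related Fields} 141, 513--541

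\mn
Gao, M., He, K., and Jiang, T. (2026) Tight variable-occurrence bounds and exponential separations for Moser--Tardos and WalkSAT on 3-CNF. arXiv:2611.09335

\mn
Harris, T.E. (1974) Contact interactions on a lattice. {\it Ann. Probab.} 2, 969--988

\mn
Hoeffding, W. (1963) Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.} 58, 13--30

\mn
Janson, S., {\L}uczak, T., and Ruci\'nski, A. (2000) {\it Random Graphs.} Wiley, New York

\mn
Nam, D. (2019) A discontinuous phase transition in the threshold-$\theta\ge2$ contact process on random graphs. arXiv:1907.05005

\end{document}
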